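\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={16.5cm,24.5cm},centering]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{hpth}{Hypothesis}
\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title{Relaxation of a planar self-avoiding walk under local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The BFACF algorithm samples self-avoiding walks with fixed endpoints by pushing the walk across one lattice square at a time. Sokal and Thomas proved in 1988 that it never has a spectral gap. We show that on $\Z^2$, at every subcritical fugacity, it nevertheless converges at a stretched exponential rate. In particular, all observables of polynomial growth have a finite integrated autocorrelation time, and the chain confined to a box mixes in polynomial time. The proof goes through a weak Poincar\'e inequality. To estimate its constants, we show that the free energy of any long walk, of length $n$, can be lowered by crossing a barrier of order $\log n$.
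\end{abstract}

\section*{Introduction}

This article is about the speed of the standard local algorithm for self-avoiding walks with fixed endpoints. It was introduced by Berg and Foerster \cite{BF81} and by Arag\~ao de Carvalho, Caracciolo and Fr\"ohlich \cite{ACF83}, and is known by their initials. At each step a small piece of the walk is moved across a unit square, provided the result is still self-avoiding. The algorithm has been used for four decades to simulate lattice polymers (see \cite[Chapter 9]{MS93} and \cite{Sok95}, and \cite{BO26} for a recent example). It is also a model for the motion of a single contour in a cold spin system.

For walks with a free end, there is an algorithm that only adds and erases steps at that end. Its state space is a tree, and it has a spectral gap throughout the subcritical phase \cite{LS88,ST89,RS00}. With two fixed ends the situation is different, and the results we know of are lower bounds on the relaxation times. Sokal and Thomas \cite{ST88} showed that the exponential autocorrelation time is infinite. The integrated autocorrelation times, which determine the error bars of a simulation, were bounded from below and measured by Caracciolo, Pelissetto and Sokal \cite{CPS90}. To our knowledge they have not been proved finite in the subcritical phase, even in the plane.

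More is known for the two-dimensional Ising model with plus boundary conditions. There the quasi-polynomial mixing bound of \cite{LMST13} was recently improved to a polynomial one by Ganguly and Gheissari \cite{GG26}. But that model is monotone, and its contours can split and merge. A self-avoiding walk has no such order, and two of its strands that meet simply block each other.

We are thus led to the following questions. How fast does the algorithm converge, if not exponentially? Are its correlations summable all the way up to the critical fugacity?

\bigskip

We first fix the setting. A \emph{walk} is a self-avoiding nearest-neighbour path in $\Z^2$, and $|\omega|$ is its number of steps. If $c_n$ counts the $n$-step walks from the origin, the critical fugacity is $\beta_c=\lim c_n^{-1/n}$. We fix $x\ne0$ and call $\Omega$ the set of walks from $0$ to $x$. A \emph{cell} is a closed unit square of the lattice.

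\begin{dfn}
An elementary move replaces one, two or three consecutive edges of a walk, all on the boundary of the same cell, by the other edges of this cell, in such a way that the result is a walk. We write $\omega\sim\omega'$ if $\omega$ and $\omega'$ differ by an elementary move.
\end{dfn}

The graph $(\Omega,\sim)$ is connected, by a theorem of Madras \cite[Theorem 9.7.2]{MS93}. The BFACF chain picks an edge of the current walk uniformly. It proposes each of the two sideways displacements of this edge with probability $p(j)>0$, where $j\in\{-2,0,2\}$ is the resulting change of length, and accepts if the result is self-avoiding. The parameters satisfy $p(2)=\beta^2p(-2)$, $p(2)+p(-2)\le1$ and $p(0)\le1/2$. The chain is reversible for the weights $|\omega|\beta^{|\omega|}$.

\begin{thm}[Sokal and Thomas]
For every $\beta\in(0,\beta_c)$, the BFACF chain has no spectral gap.
\end{thm}

We will work with any Markov kernel $P$ on $\Omega$ that satisfies the following two conditions.

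\begin{hpth}[Subcritical equilibrium]\label{h1}
The kernel $P$ is reversible for the probability measure $\pi(\omega)\propto|\omega|^q\beta^{|\omega|}$, where $q\in\R$ and $0<\beta<\beta_c$.
\end{hpth}

\begin{hpth}[Local moves]\label{h2}
There are $c_0>0$ and $b\ge0$ such that $P(\omega,\omega')\ge c_0|\omega|^{-b}$ whenever $\omega'\sim\omega$ or $\omega'=\omega$.
\end{hpth}

The BFACF chain satisfies them with $q=b=1$. For the holding probability, note that no displacement of the first edge shortens the walk and at least one lengthens it, while $p(2)<1/2$. Additional moves are allowed, so hybrid algorithms are covered as well.

Here is the main result.

\begin{thm}\label{main}
Under Hypotheses \ref{h1} and \ref{h2}, there are an exponent $\theta>0$, depending only on $\beta$ and $b$, and a constant $C$ such that the following holds for all $t\ge0$.
\begin{enumerate}
\item For every bounded $f$, $\ \Var_\pi(P^tf)\le Ce^{-t^\theta}\osc(f)^2$.
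\item For every $\omega\in\Omega$, $\ \|P^t(\omega,\cdot)-\pi\|_{TV}\le C\pi(\omega)^{-1/2}e^{-t^\theta}$.
\item If $|F(\omega)|$ is bounded by a polynomial in $|\omega|$, then $|\Cov_\pi(F,P^tF)|\le C_Fe^{-t^\theta}$.
\end{enumerate}
\end{thm}

The third point applies to the length, the area, the radius of gyration and their powers. Their integrated autocorrelation times are therefore finite, and by \cite{KV86} their time averages under the stationary chain satisfy a central limit theorem. The stretched exponential form cannot be improved: for the BFACF chain, the distance in the second point is at least $e^{-C\sqrt t}$. We do not determine the best value of $\theta$.

The theorem comes from a Poincar\'e inequality with a polynomial weight. Set
\[\Gamma f(\xi)=\sum_{\xi'\sim\xi}\big(f(\xi)-f(\xi')\big)^2.\]

\begin{thm}\label{weighted}
Let $\pi$ be as in Hypothesis \ref{h1}. There are $a=a(\beta)$ and $C=C(\beta,q,x)$ such that, for all bounded $f$,
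\[\Var_\pi(f)\le C\sum_{\xi\in\Omega}\pi(\xi)\,|\xi|^a\,\Gamma f(\xi).\]
\end{thm}

Section \ref{s1} gives the main line of the proof. It reduces both theorems to the existence of an auxiliary, non-local kernel. Section \ref{s2} introduces pockets, the regions in which a walk can be deformed freely. Section \ref{s3} is the heart of the argument: it shows that every long pocket allows a profitable modification. The kernel is assembled in Section \ref{s4}. The annexes contain the estimates on the two-point function and the proofs of two lemmas of plane geometry.

\section{The relaxation of the chain (main line of the proof)}\label{s1}

\subsection{A contracting kernel}

We identify a walk with the word formed by its steps. Changing a subword may translate the rest of the walk, so the following notion is not a local one.

\begin{dfn}
Two words are $r$-close if one is obtained from the other by replacing at most two disjoint subwords, each old and each new subword having between $0$ and $r$ letters.
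\end{dfn}

This relation is symmetric. The number of words that are $r$-close to a given word of length $n$ is at most
\begin{equation}\label{count}
\big((n+1)(r+1)4^{r+1}\big)^2,
\end{equation}
which is polynomial in $n$ when $r$ is of order $\log n$.

\begin{prop}\label{key}
There is $C_1=C_1(\beta)$ such that, for all large enough $n_0$, there exists a transition kernel $T$ from $\Omega_+=\{\omega\in\Omega:|\omega|\ge n_0\}$ to $\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] For all $\omega'\in\Omega$, $\ \sum_{\omega\in\Omega_+}\pi(\omega)T(\omega,\omega')\le\frac14\pi(\omega')$.
\item[(b)] If $T(\omega,\omega')>0$, then $\omega$ is joined to $\omega'$ by elementary moves, through walks that are all $(C_1\log|\omega|)$-close to $\omega$.
\end{enumerate}
These walks stay in the convex hull of $\omega\cup\Lambda$, where $\Lambda$ is a square depending only on $x$.
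\end{prop}

The proposition is proved in Sections \ref{s2} to \ref{s4}. We admit it for now.

\subsection{The weighted inequality}

We combine (a), which plays the role of a Hardy inequality, with the path method of \cite{DS91,Sin92}. Norms are those of $L^2(\pi)$.

\begin{proof}[Proof of Theorem \ref{weighted}]
Subtracting a constant, we may assume that $f$ vanishes at a fixed walk $\omega_*$. Let
\[\mathcal D=\sum_{\omega\in\Omega_+}\sum_{\omega'}\pi(\omega)T(\omega,\omega')\big(f(\omega)-f(\omega')\big)^2.\]
The triangle inequality for the measure $\pi(\omega)T(\omega,\omega')$, together with (a), gives $\|f\mathbf 1_{\Omega_+}\|\le\sqrt{\mathcal D}+\frac12\|f\|$. Hence
\begin{equation}\label{hardy}
\Var_\pi(f)^{1/2}\le\|f\|\le2\|f\mathbf 1_{\Omega\setminus\Omega_+}\|+2\sqrt{\mathcal D}.
\end{equation}
The set $\Omega\setminus\Omega_+$ is finite. Joining each of its elements to $\omega_*$ by a fixed sequence of moves, we get $\|f\mathbf 1_{\Omega\setminus\Omega_+}\|^2\le C\sum_\xi\pi(\xi)\Gamma f(\xi)$.

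For $\omega\in\Omega_+$, let $\mathcal N(\omega)$ be the set of $\xi\in\Omega$ that are $(C_1\log|\omega|)$-close to $\omega$. The lengths of such $\xi$ and $\omega$ differ by at most $2C_1\log|\omega|$. By \eqref{count} there is therefore $a_0=a_0(\beta)$ such that, if $n_0$ is large and $\xi\in\mathcal N(\omega)$,
\[\#\mathcal N(\omega)\le|\xi|^{a_0},\qquad \pi(\omega)\le|\xi|^{a_0}\pi(\xi),\qquad \#\{\tilde\omega\in\Omega_+:\xi\in\mathcal N(\tilde\omega)\}\le|\xi|^{a_0}.\]
We may take the sequence of walks in (b) without repetition. By the Cauchy--Schwarz inequality,
\[\mathcal D\le\sum_{\omega\in\Omega_+}\pi(\omega)\,\#\mathcal N(\omega)\sum_{\xi\in\mathcal N(\omega)}\Gamma f(\xi)\le\sum_\xi\pi(\xi)|\xi|^{3a_0}\Gamma f(\xi).\]
With \eqref{hardy}, this proves the theorem for $a=3a_0$.
\end{proof}

\subsection{From the weak inequality to the decay of correlations}

A weighted inequality yields a weak Poincar\'e inequality by truncation (compare \cite{CGGR10}). The latter gives a rate of convergence by the argument of R\"ockner and Wang \cite{RW01}; see \cite{ALPW22} for discrete time. Both steps are short, so we include them.

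\begin{proof}[Proof of Theorem \ref{main}]
By reversibility,
\[\mathcal E(f):=\|f\|^2-\|Pf\|^2=\frac12\sum_{\xi,\xi'}\pi(\xi)P^2(\xi,\xi')\big(f(\xi)-f(\xi')\big)^2.\]
If $\xi'\sim\xi$, then $P^2(\xi,\xi')\ge P(\xi,\xi)P(\xi,\xi')\ge c_0^2|\xi|^{-2b}$. A walk $\xi$ has at most $2|\xi|$ neighbours, and the length has an exponential tail under $\pi$ because $\beta<\beta_c$. Splitting the sum in Theorem \ref{weighted} at $|\xi|=N$, we obtain for every $N\ge1$
\begin{equation}\label{wpi}
\Var_\pi(f)\le\alpha\,\mathcal E(f)+r\osc(f)^2,\qquad \alpha=CN^{a+2b}\ge1,\quad r=Ce^{-cN}.
\end{equation}
Suppose $\osc(f)\le1$ and let $u_t=\Var_\pi(P^tf)$. Then $u_t-u_{t+1}=\mathcal E(P^tf)$ and $\osc(P^tf)\le1$, so \eqref{wpi} gives $u_{t+1}-r\le(1-1/\alpha)(u_t-r)$. Therefore $u_t\le r+e^{-t/\alpha}$. The choice $N=\lceil t^{\theta_0}\rceil$, with $\theta_0=1/(a+2b+1)$, leads to
\begin{equation}\label{decay}
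\Var_\pi(P^tf)\le Ce^{-ct^{\theta_0}}\osc(f)^2.
\end{equation}
Take any $\theta\in(0,\theta_0)$. The first claim follows at once. The second follows from $|P^tf(\omega)-\pi(f)|^2\le\Var_\pi(P^tf)/\pi(\omega)$. For the third, apply \eqref{decay} to $F\mathbf 1_{|\omega|\le t}$, whose oscillation is polynomial in $t$. The remainder $F\mathbf 1_{|\omega|>t}$ has an exponentially small norm, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Complements}

The same proof gives a result in finite volume.

\begin{cor}
Modify $P$ by rejecting the transitions to walks that leave $[-N,N]^2$. For $N$ large enough, the resulting chain on the walks in this box has mixing time at most $N^{C}$, with $C=C(\beta,b)$.
\end{cor}

\begin{proof}
For large $N$, the box contains $\Lambda$ and the finitely many walks used after \eqref{hardy}. By the last assertion of Proposition \ref{key}, the proof of Theorem \ref{weighted} never leaves the box. All lengths are at most $(2N+1)^2$, so the modified chain satisfies $\Var(f)\le CN^{2(a+2b)}\mathcal E(f)$. Its smallest equilibrium weight is at least $e^{-CN^2}$, and the claim follows.
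\end{proof}

The lower bound announced in the introduction is the area argument of \cite{ST88}. An elementary move changes the signed area $\int u_1\,du_2$ of a walk by one unit. Given $\omega$, a rectangular detour produces a walk of length at most $C\sqrt t$ whose area differs from that of $\omega$ by more than $t$. This walk has weight at least $e^{-C\sqrt t}$, and it cannot be reached in $t$ moves.

So $\theta\le1/2$ for the BFACF chain. The value $1/2$ is the one predicted for Ising droplets by Huse and Fisher \cite{HF87}. Our method does not reach it, and it gives no useful information on the dependence of the constants on $x$ or on $\beta_c-\beta$. It also uses planarity at every step.

\section{Pockets}\label{s2}

From now on, distances in the plane are taken in the sup norm $\|\cdot\|$, and squares have sides parallel to the axes. A \emph{disc} is the closed region bounded by a simple closed lattice path. A \emph{crosscut} of a disc is a walk with two distinct ends on the boundary, which otherwise lies in the interior.

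\begin{dfn}
A pocket of $\omega$ is a disc $A$ whose interior does not meet $\omega$, together with a decomposition of $\partial A$ into two walks with the same ends: a subwalk $\gamma$ of $\omega$, called the arc, and a walk $g$, called the gate.
\end{dfn}

The gate may contain other parts of $\omega$. A crosscut of $A$ with both ends on $\gamma$ is the gate of a smaller pocket, and this one meets $\omega$ only along its arc. Replacing that arc by the crosscut gives another element of $\Omega$. The following lemma, proved in Annex \ref{sB}, shows that the replacement can be made by elementary moves.

\begin{lmm}[Sweeping a disc]\label{sweep}
Let $B$ be a disc whose boundary consists of two walks $\eta,\eta'$ with the same ends. Then $\eta$ can be turned into $\eta'$ by elementary moves, through walks in $B$ of length at most $|\eta|+|\eta'|$.
\end{lmm}

\begin{lmm}[Closing a pocket]\label{close}
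Let $(A,\gamma,g)$ be a pocket of $\omega$. There is a walk $\gamma^*\subset A$ with the same ends as $\gamma$, meeting $g$ only at these ends, such that $|\gamma^*|\le18|g|$. The arc $\gamma$ can be turned into $\gamma^*$ by elementary moves within $\Omega$, its length staying at most $|\gamma|+|\gamma^*|$.
\end{lmm}

\begin{proof}
Among the walks in $A$ that join the ends of $g$ and otherwise avoid $g$, choose $\gamma^*$ so that the disc $A^*$ bounded by $\gamma^*\cup g$ has the least area. Take an edge of $\gamma^*$ and the cell of $A^*$ adjacent to it. If this cell had no vertex on $g$, its boundary would contain a crosscut of $A^*$ with both ends on $\gamma^*$, and the area could be reduced. So every vertex of $\gamma^*$ is within distance $1$ of a vertex of $g$, and $|\gamma^*|\le9(|g|+1)\le18|g|$.

Two disjoint paths in a disc cannot have interlaced ends on the boundary. Hence $\gamma^*$ visits the vertices it shares with $\gamma$ in the same order as $\gamma$. It is thus obtained by replacing non-overlapping portions of $\gamma$ by crosscuts. We apply Lemma \ref{sweep} to these portions in turn.
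\end{proof}

We now check that long walks have pockets. Fix an integer $K>18$ such that
\begin{equation}\label{defK}
\beta^{1-18/K}<\beta_c.
\end{equation}
Let $\Lambda$ be a closed lattice square containing $0$ and $x$, and let $k$ be its perimeter. An \emph{excursion} is a subwalk with both ends on $\partial\Lambda$ which otherwise lies outside $\Lambda$. A walk has at most $k$ excursions.

\begin{lmm}\label{first}
For every $h\ge1$ there is $h'=h'(h,k,K)$ such that every long enough $\omega\in\Omega$ has a pocket $(A_0,\gamma,g)$ with
\[|g|\le h',\qquad |\gamma|\ge\max(h,K|g|).\]
Moreover $\gamma$ is an excursion, $A_0\cap\Lambda\subset g$, and $\partial A_0\subset\omega\cup\Lambda$.
\end{lmm}

\begin{proof}
Let $h_j=(2kK)^jh$. For some $j\in\{0,\dots,k\}$, no excursion has its length in $[h_j,h_{j+1})$. If $\omega$ is long enough, some excursion has length at least $h_{k+1}$.

Together with an arc of $\partial\Lambda$, each excursion bounds a disc whose interior avoids $\Lambda$. Two such discs are nested or have disjoint interiors. Among the excursions of length at least $h_{j+1}$, choose $\gamma$ with an innermost disc, and cut away from this disc the discs of the other excursions that it contains. What remains is a pocket with arc $\gamma$. Its gate is made of edges of $\partial\Lambda$ and of excursions shorter than $h_j$. So $|g|\le2kh_j\le|\gamma|/K$, and we may take $h'=2kh_k$.
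\end{proof}

\section{Surgery in a long pocket}\label{s3}

\subsection{The statement}

This section depends on an integer scale $s$, which will later be of order $\log|\omega|$. The constants $C,c>0$ depend only on $\beta$, and all statements are meant for $s$ larger than such a constant. We set $m=20s$.

\begin{dfn}
A surgery on $\omega$ is a decomposition into words $\omega=\omega_-\,\ell_0\,\sigma\,\ell_1\,\omega_+$, together with a finite nonempty set $H$ of pairs of words $(\eta_0,\eta_1)$ such that each $\omega_-\,\eta_0\,\sigma\,\eta_1\,\omega_+$ belongs to $\Omega$. These walks are the outcomes of the surgery. Its weight is
\[W=\sum_{(\eta_0,\eta_1)\in H}\beta^{|\eta_0|+|\eta_1|}.\]
\end{dfn}

Some of the words may be empty. The next proposition says that we can always insert much more weight than we remove, even after summing over everything that might have been removed.

\begin{prop}\label{surgery}
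There is a function $\varphi_s$ from pairs of words to $(0,\infty]$, independent of $\omega$, such that
\begin{equation}\label{gain}
\sum_{\ell_0,\ell_1}\frac{\beta^{|\ell_0|+|\ell_1|}}{\varphi_s(\ell_0,\ell_1)}\le e^{-cs},
\end{equation}
and with the following property. If $\omega$ has a pocket $A_0$ with a gate of length at most $m$ and an arc of length at least $Km$, then $\omega$ admits a surgery with $W\ge\varphi_s(\ell_0,\ell_1)$. Each outcome is reached from $\omega$ by elementary moves in $A_0$, through walks that are $Cs$-close to $\omega$.
\end{prop}

There will be three cases. In each of them we define $\varphi_s$ on the pairs that can occur, and set it to $\infty$ elsewhere. The minimum of the three functions then works.

The gain is measured with the two-point function $G(y)=\sum\beta^{|\eta|}$, where the sum runs over the walks from $0$ to $y$. We recall in Annex \ref{sA} that
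\begin{equation}\label{upper}
G(y)\le Ce^{-\tau(y)},
\end{equation}
where $\tau$ is a strictly convex norm with the symmetries of the lattice. In particular
\[\tau(1,0)\|y\|\le\tau(y)\le\tau(1,1)\|y\|,\qquad\tau(1,1)<2\tau(1,0).\]
We also prove there a matching lower bound.

\begin{lmm}\label{fresh}
There is $C_0=C_0(\beta)$ with the following property. Let $\delta\in(0,1]$, let $s\ge s_0(\beta,\delta)$, and let $V$ be a lattice rectangle with sides between $s/2$ and $4s$. For any vertices $u,u'$ of $V$, the sum of $\beta^{|\eta|}$ over the walks $\eta$ from $u$ to $u'$ in $V$ with $|\eta|\le C_0s$ is at least $e^{-\tau(u'-u)-\delta s}$.
\end{lmm}

Finally, we fix $\varepsilon\in(0,1/100]$ so small that
\begin{equation}\label{defeps}
(2-50\varepsilon)\,\tau(1,0)>(1+50\varepsilon)\,\tau(1,1).
\end{equation}

\subsection{First case: a tight pocket}

Call a pocket \emph{tight} if $|\gamma|\ge K|g|$ and $\varepsilon s\le|\gamma|\le10^6Ks$. If $A_0$ contains a tight pocket, we close it by Lemma \ref{close}. This is a surgery with $\ell_0=\gamma$, $\eta_0=\gamma^*$, and $\sigma,\ell_1,\eta_1$ empty. Its weight is at least $\varphi_s=\beta^{18|\ell_0|/K}$. By \eqref{defK}, the sum in \eqref{gain} is at most
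\[\sum_{n\ge\varepsilon s}c_n\beta^{(1-18/K)n}\le e^{-cs}.\]

\emph{From now on we assume that $A_0$ contains no tight pocket.} This forces long pockets to be wide.

\begin{lmm}\label{wide}
Let $m\le r\le1000m$. Every pocket in $A_0$ with $|g|\le r$ and $|\gamma|\ge Kr$ contains a square of side $r/10$.
\end{lmm}

\begin{proof}
We may assume that the pocket $A$ contains no pocket of smaller area satisfying the same two inequalities. Since it is not tight, $|\gamma|>10^6Ks\ge50Kr$.

The ends of a crosscut of length at most $r/2$ are at most $(K+1)r$ apart along $\partial A$. This is clear if both are on $g$, and it follows from minimality if both are on $\gamma$. In the remaining case, the crosscut and the shorter of the two parts of $g$ form a gate of length at most $r$, and minimality applies again.

Cut $\partial A$ into three closed arcs $I_1,I_2,I_3$ of equal length. The closed sets $\{z\in A:\dist(z,I_i)=\dist(z,\partial A)\}$ cover $A$, and the $i$-th one contains $I_i$. By Sperner's lemma they have a common point. So there is a square $Q\subset A$ touching all three arcs. Two of the three points of contact are at least $|\partial A|/3$ apart along $\partial A$.

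Suppose that $Q$ has side less than $r/10$. The cells meeting the interior of $Q$ form a rectangle $R\subset A$. Move the two points by at most $1/2$ along $\partial A$ to vertices of $\partial R$. They can then be joined by a walk in $R$, of length at most $r/2$, with at most four vertices on $\partial R$. Indeed, if both sides of $R$ are at least $2$, each point reaches an interior vertex in one or two steps. Otherwise $R$ has at most two cells, and three steps suffice. This walk splits into at most three pieces, each a crosscut or an edge of $\partial A$. Hence $|\partial A|/3\le3(K+1)r+1$, which contradicts $|\gamma|>50Kr$.
\end{proof}

Among the pockets in $A_0$ with $|g|\le m$ and $|\gamma|\ge Km$, we now fix one of least area, and we reserve the notation $(A,\gamma,g)$ for it. It has the following properties.
\begin{enumerate}
\item[(P1)] A crosscut with both ends on $\gamma$ cuts off fewer than $Km$ steps of $\gamma$ if its length is at most $m$, and fewer than $\varepsilon s$ steps if its length is $1$.
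\item[(P2)] $A$ contains a square of side $100m$.
\end{enumerate}
The first half of (P1) is minimality, and the second half then follows from the absence of tight pockets. Since $A$ is not tight, $|\gamma|\ge1000Km$, and (P2) is Lemma \ref{wide} with $r=1000m$.

\subsection{Second case: a bulge}

We explore $\gamma$ by sliding a square inside $A$. Let $Q(z)$ be the closed square with centre $z\in\R^2$ and side $\rho=3s+\frac12$, and let
\[E=\{z:Q(z)\subset A\}.\]
For $z\in E$, the cells meeting the interior of $Q(z)$ form a rectangle $R(z)\subset A$. To stay away from the gate, we fix a closed square $D$ of side $2m$, centred within distance $1$ of the centre of the bounding box of $g$. We give its centre irrational coordinates. For $z\in E\setminus D$ the rectangle $R(z)$ does not meet $g$. The points of $Q(z)\cap\partial A$ then lie on $\gamma$, and we call them the \emph{contacts} of $Q(z)$.

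To each contact $p$ of $Q(z)$ we attach an \emph{anchor} $\hat p$. This is a vertex of $\gamma$, within distance $2$ of $p$ in the plane and within $2\varepsilon s$ of $p$ along $\gamma$. From it, one or two \emph{entry steps} lead through the interior of $A$ to an interior vertex of $R(z)$.

To find it, let $u\in\partial R(z)$ be a vertex of $\gamma$ nearest to $p$. If $u$ is not a corner of $R(z)$, take $\hat p=u$, with one entry step. If it is a corner, let $u'$ be a neighbour of $u$ on $\partial R(z)$. If $u'\notin\gamma$, take $\hat p=u$ and enter through $u'$. If $u'\in\gamma$, take $\hat p=u'$. In this last case the edge $uu'$ belongs to $\gamma$ or is a crosscut, so (P1) gives the bound along $\gamma$.

\begin{enumerate}
\item[(P3)] If $z,z'\in E\setminus D$ and $\|z-z'\|\le s$, then any contact of $Q(z)$ and any contact of $Q(z')$ are at most $2Km$ apart along $\gamma$.
\end{enumerate}
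Indeed, the two rectangles share an interior vertex. Distinct anchors are therefore joined by a crosscut of length at most $4+4(\rho+2)\le m$, and we apply (P1).

Say that there is a \emph{bulge} if some $Q(z)$, $z\in E\setminus D$, has two contacts $p,p'$ such that the portion of $\gamma$ between them goes farther than $3\varepsilon s$ from the segment $[p,p']$.

Suppose that this happens. Let $\ell_0$ be the portion of $\gamma$ between $\hat p$ and $\hat p'$, and let $y$ be its displacement. Then $|\ell_0|\le3Km$, and $\ell_0$ has a vertex at distance at least $\varepsilon s$ from $[\hat p,\hat p']$. For $\eta_0$ we take all the crosscuts made of the entry steps at both ends and of a walk of length at most $C_0s$ on the interior vertices of $R(z)$. The words $\sigma,\ell_1,\eta_1$ are empty, and Lemma \ref{sweep} provides the elementary moves.

By strict convexity and compactness, there is $\kappa=\kappa(\beta)\in(0,1]$ such that
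\[\tau(u)+\tau(y-u)\ge\tau(y)+\kappa s\quad\text{whenever }\|u\|,\|y\|\le3Km\text{ and }\dist(u,[0,y])\ge\varepsilon s.\]
Lemma \ref{fresh}, with $\delta=\kappa/4$, shows that $W$ is at least $\varphi_s=e^{-\tau(y)-\kappa s/2}$. Summing over the lattice pairs $(u,y)$ just described and using \eqref{upper}, we bound the sum in \eqref{gain} by
\[\sum_{u,y}G(u)G(y-u)e^{\tau(y)+\kappa s/2}\le Cs^4e^{-\kappa s/2}.\]
This settles the second case.

\subsection{Third case: finding a staircase}

\emph{We now also assume that there is no bulge.} The typical example is a large round droplet. No modification of size $s$ gains much there, so we will translate a long piece of its boundary inwards. The next lemma, proved in Annex \ref{sB}, locates this piece.

\begin{lmm}\label{stair}
The set $\partial E$ is a finite disjoint union of polygons with horizontal and vertical sides. Orient them so that $E$ is on the right. After a rotation of the plane by a multiple of a right angle, one of them has consecutive sides with directions
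\[\text{up},\quad\text{right},\ \text{down},\ \dots,\ \text{right},\ \text{down},\quad\text{left},\]
with at least one pair ``right, down'', such that the closed path $Z$ formed by the right and down sides avoids $D$.
\end{lmm}

Let $Q_0$ and $Q_1$ be the squares $Q(z)$ at the beginning and at the end of $Z$. Along a side of $\partial E$, the side of $Q(z)$ that faces away from $E$ lies on a lattice line and carries a contact. So $Q_0$ has contacts on its left and top sides, and its upper left corner $w_0=(X_0,Y_0)$ is a lattice point. Likewise $Q_1$ has contacts on its right and bottom sides, and its lower right corner $w_1=(X_1,Y_1)$ is a lattice point.

Let $S$ be the path from $w_0$ to $w_1$ made of the top side of $Q_0$, the upper right corners of the squares $Q(z)$ for $z\in Z$, and the right side of $Q_1$. It only goes right and down. For $z\in Z$, the set $S\cap Q(z)$ therefore consists of a segment of the top side and a segment of the right side, both containing the upper right corner.

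Every $Q(z)$ with $z\in Z$ has a contact on $S$. This is clear at the two ends. For other $z$, a contact must lie on the boundary of $U=\bigcup_{z'\in Z}Q(z')$, since $U\subset A$. This boundary consists of $S$, the left side of $Q_0$, the bottom side of $Q_1$, and the path of the lower left corners. The two sides do not meet $Q(z)$. The path of the lower left corners runs on half-integer lines, so $\partial A$ cannot meet it away from its ends without entering the interior of $U$.

\begin{lmm}\label{hug}
There are contacts $p_0$ of $Q_0$ and $p_1$ of $Q_1$, with $\|p_i-w_i\|\le18\varepsilon s$, such that the portion $\zeta$ of $\gamma$ from $\hat p_0$ to $\hat p_1$ has the following properties.
\begin{enumerate}
\item It stays within $21\varepsilon s$ of $S$.
\item Each of its points is within $3Km$, along $\gamma$, of a point of $\gamma\cap S$.
\item If it is parametrized by length, then for all $t,t'$,
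\begin{equation}\label{chord}
|t-t'|\le C\big(s+\|\zeta(t)-\zeta(t')\|\big).
\end{equation}
\end{enumerate}
\end{lmm}

\begin{proof}
We begin with an observation. Let $p,p'$ be contacts of a square $Q(z)$, $z\in Z$, that lie on the union of the two sides through a corner $w$. Then
\begin{equation}\label{legs}
\text{the portion of $\gamma$ between $p$ and $p'$ stays within $6\varepsilon s$ of }[p,w]\cup[w,p'].
\end{equation}
Indeed, a point of this portion is within $3\varepsilon s$ of some $y\in[p,p']$, and it is not interior to $Q(z)$. So $y$ is within $3\varepsilon s$ of $\partial Q(z)$. As $y$ lies in the triangle $pwp'$, its distance to $\partial Q(z)$ is attained on $[p,w]\cup[w,p']$.

Take a contact $p$ on the left side of $Q_0$ and a contact $p_0'$ on its top side. By \eqref{legs} and connectedness, some point of $\gamma$ between them is within $6\varepsilon s$ of both $[p,w_0]$ and $[w_0,p_0']$, hence of $w_0$. So $[p,p_0']$ passes within $9\varepsilon s$ of $w_0$, and one of its ends is within $18\varepsilon s$ of $w_0$. We call that end $p_0$. The portion of $\gamma$ between $p_0$ and $p_0'$ stays within $3\varepsilon s$ of $[p_0,p_0']$, hence within $21\varepsilon s$ of the top side of $Q_0$. So does the portion between $\hat p_0$ and $p_0$. We define $p_1$, and $p_1'$ on the right side of $Q_1$, in the same way.

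It remains to treat a point $\gamma(t)$ between $p_0'$ and $p_1'$. Consider the set of $z\in Z$ such that $\gamma$ visits $S\cap Q(z)$ at a time $\le t$, and the set of those for which it does so at a time $\ge t$. These two sets are closed and nonempty, and they cover $Z$. So they intersect. Thus $\gamma(t)$ lies between two contacts in the same $S\cap Q(z)$, and \eqref{legs} gives the first claim.

In all cases, our point lies between two contacts of one square, or between a contact and its anchor. Since that square has a contact on $S$, the second claim follows from (P3).

Finally, let $z,z'\in Z$ be the centres of the squares associated in this way with $\zeta(t)$ and $\zeta(t')$. Then $\|z-z'\|\le\|\zeta(t)-\zeta(t')\|+Cs$. As $Z$ is monotone, its length between $z$ and $z'$ is at most $2\|z-z'\|$. We cut this part of $Z$ into pieces of length at most $s$ and apply (P3) to each, which gives \eqref{chord}.
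\end{proof}

\subsection{Translating the staircase}

We may assume that $\omega$ runs through $\zeta$ from $\hat p_0$ to $\hat p_1$; otherwise all the words below are reversed. Let $u_0$ be the last point of $\zeta$ with abscissa $X_0+2s$. Let $u_1$ be the first point after $u_0$ with ordinate $Y_1+2s$. The first and last segments of $S$ are longer than $3s$. By Lemma \ref{hug}, these two points therefore exist, and
\[\|u_0-(X_0+2s,Y_0)\|\le21\varepsilon s,\qquad\|u_1-(X_1,Y_1+2s)\|\le21\varepsilon s.\]
They cut $\zeta$ into three parts $\ell_0\,\sigma\,\ell_1$. The displacements of $\ell_0$ and $\ell_1$ have norms between $(2-20\varepsilon)s$ and $3s$. By \eqref{chord}, their lengths are at most $Cs$.

Let $v=(s,s)$. We claim that $\sigma-v$ lies in the interior of $A$. By construction,
\begin{equation}\label{quadrant}
\sigma\subset[X_0+2s,\infty)\times[Y_1+2s,\infty).
\end{equation}
A point of $\sigma$ is within $21\varepsilon s$ of some $y\in S$. Either $y$ is the upper right corner of a square $Q(z)$ with $z\in Z$, or it lies on the top side of $Q_0$ or on the right side of $Q_1$. In the last two cases, \eqref{quadrant} keeps it at distance at least $2s-21\varepsilon s$ from $w_0$ or $w_1$ respectively. In all cases $y-v$ lies in the square in question, at distance at least $s-21\varepsilon s$ from its boundary. Since $42\varepsilon<1$, the claim follows.

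We connect $\sigma-v$ to the anchors inside the rectangles
\begin{align*}
V_0&=[X_0+1,\,X_0+s-1]\times[Y_0-2s+1,\,Y_0-1],\\
V_1&=[X_1-2s+1,\,X_1-1]\times[Y_1+1,\,Y_1+s-1].
\end{align*}
They are interior to $Q_0$ and $Q_1$ respectively. They are disjoint because $Y_0-Y_1>3s$, and they avoid $\sigma-v$ by \eqref{quadrant}. The entry steps of $\hat p_i$ end in $V_i$. The left neighbour of $u_0-v$ is in $V_0$, and the lower neighbour of $u_1-v$ is in $V_1$.

Let $\eta_0$ consist of the entry steps of $\hat p_0$, then any walk in $V_0$ of length at most $C_0s$ leading to the left neighbour of $u_0-v$, and then one step to the right. Define $\eta_1$, from $u_1-v$ to $\hat p_1$, symmetrically in $V_1$. For every such choice, $\zeta'=\eta_0\,\sigma\,\eta_1$ is a crosscut of $A$ from $\hat p_0$ to $\hat p_1$. So we have defined a surgery.

The walks in $V_0$ and $V_1$ have displacements within $40\varepsilon s$ of $(s,-s)$. By Lemma \ref{fresh}, $W$ is at least
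\[\varphi_s=\exp\big(-2(1+50\varepsilon)\,s\,\tau(1,1)\big).\]
On the other hand, by \eqref{upper}, the sum of $\beta^{|\ell_0|+|\ell_1|}$ over all pairs of walks whose displacements have norms in $[(2-20\varepsilon)s,3s]$ is at most
\[Cs^4\exp\big(-2(2-20\varepsilon)\,s\,\tau(1,0)\big).\]
The choice \eqref{defeps} of $\varepsilon$ now gives \eqref{gain}.

\subsection{Carrying out the translation by elementary moves}

Let $B\subset A$ be the disc bounded by $\zeta$ and $\zeta'$. It meets $\omega$ only along $\zeta$. Its perimeter may be much larger than $s$, so we cut it into small discs before applying Lemma \ref{sweep}.

Consider a point of $\zeta$ at distance at least $C's$ from both ends along $\zeta$, where $C'$ is a large constant. By Lemma \ref{hug}, it is within $3Km$ along $\zeta$ of a point $p\in S$. By \eqref{chord}, $p$ is farther than $4s$ from $w_0$ and $w_1$. So $p$ is the upper right corner of some $Q(z)$ with $z\in Z$. Its anchor $\hat p$ for this square belongs to $\sigma$. Hence $\hat p-v$ belongs to $\zeta'$, and it is an interior vertex of $R(z)$. Starting from $\hat p$, follow the entry steps and then a shortest walk to $\hat p-v$, and stop at the first visit to $\zeta'$. This gives a crosscut of $B$ from $\zeta$ to $\zeta'$, of length at most $3s$. We call it a \emph{rung}.

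Parametrize $\zeta$ and $\zeta'$ by length from $\hat p_0$. Since $\ell_0,\ell_1,\eta_0,\eta_1$ have lengths at most $Cs$, for every $t'$ there is a $t''$ with $|t'-t''|\le Cs$ and $\|\zeta'(t')-\zeta(t'')\|\le Cs$. By \eqref{chord}, a rung from $\zeta(t)$ to $\zeta'(t')$ thus satisfies
\begin{equation}\label{sync}
|t-t'|\le Cs.
\end{equation}

Let $C''$ be a large constant. If $|\zeta|\le3C''s$ we use no rung. Otherwise we choose rungs whose starting points divide $\zeta$ into portions of lengths between $C''s$ and $3C''s$. They are pairwise disjoint by \eqref{chord}. By \eqref{sync}, they cut $B$ into a chain of discs of perimeter at most $Cs$.

We sweep these discs one after the other. Between two sweeps, the current walk follows $\zeta'$ up to a rung, crosses it, and continues along $\zeta$. The next disc meets this walk exactly along one boundary arc, and Lemma \ref{sweep} replaces it by the complementary arc. At every moment, $\zeta$ has been replaced by an initial part $\zeta'[0,t']$, a word of length at most $Cs$, and a final part $\zeta[t,|\zeta|]$, where $|t-t'|\le Cs$. The words $\zeta=\ell_0\sigma\ell_1$ and $\zeta'=\eta_0\sigma\eta_1$ share their middle part. So the current word differs from $\omega$ by at most two replacements of size $Cs$, one at the beginning of $\zeta$ and one near time $t$. This completes the proof of Proposition \ref{surgery}. \qed

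\section{Construction of the kernel}\label{s4}

We now prove Proposition \ref{key}. Let $c$ be the constant in \eqref{gain}. By \eqref{defK}, we can fix $h$ such that
\begin{equation}\label{defh}
k\sum_{j\ge h}c_j\beta^{(1-18/K)j}\le\frac1{16}.
\end{equation}
Let $\omega$ have length $n\ge n_0$, and set $s=\lceil(6/c)\log n\rceil$. Let $(A_0,\gamma,g)$ be the pocket given by Lemma \ref{first}. If $n_0$ is large, then $|g|\le h'\le m$.

\begin{itemize}
\item If $|\gamma|<Km$, we close $A_0$ by Lemma \ref{close}, and $T(\omega,\cdot)$ is the point mass at the resulting walk.
\item If $|\gamma|\ge Km$, we fix a surgery given by Proposition \ref{surgery}. We draw $(\eta_0,\eta_1)\in H$ with probability $\beta^{|\eta_0|+|\eta_1|}/W$, and $T(\omega,\cdot)$ is the law of the outcome.
\end{itemize}
Property (b) holds in both cases. All the moves take place in $A_0$, which lies in the convex hull of $\omega\cup\Lambda$.

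To prove (a), we fix $\omega'$ and bound $\sum_\omega\beta^{|\omega|-|\omega'|}T(\omega,\omega')$.

In the first case, $\gamma^*$ is an excursion of $\omega'$, since $A_0\cap\Lambda\subset g$. The walk $\omega$ is determined by the choice of this excursion, among at most $k$, and by the word $\gamma$. Moreover $|\omega|-|\omega'|\ge(1-18/K)|\gamma|$ and $|\gamma|\ge h$. By \eqref{defh}, these walks contribute at most $1/16$.

In the second case, a walk $\omega$ and a pair $(\eta_0,\eta_1)$ with outcome $\omega'$ contribute
\[\beta^{|\omega|-|\omega'|}\,\frac{\beta^{|\eta_0|+|\eta_1|}}{W}=\frac{\beta^{|\ell_0|+|\ell_1|}}{W}\le\frac{\beta^{|\ell_0|+|\ell_1|}}{\varphi_s(\ell_0,\ell_1)}.\]
They are determined by $(\ell_0,\ell_1)$ and by the four positions that delimit $\eta_0$ and $\eta_1$ in $\omega'$. Since $|\omega'|\le n+Cs\le2n$, the walks of length $n$ contribute at most $(2n+1)^4e^{-cs}\le(2n+1)^4n^{-6}$. The sum over $n\ge n_0$ is at most $1/16$ when $n_0$ is large.

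Finally, for large $n_0$ we have $(|\omega|/|\omega'|)^q\le2$ whenever $T(\omega,\omega')>0$. Therefore
\[\sum_{\omega\in\Omega_+}\pi(\omega)T(\omega,\omega')\le2\Big(\frac1{16}+\frac1{16}\Big)\pi(\omega')=\frac14\pi(\omega').\]
This proves Proposition \ref{key}, and with it Theorems \ref{main} and \ref{weighted}. \qed

\appendix

\section{The two-point function}\label{sA}

We use the following known facts. The first is in \cite[Section 4.1]{MS93}. The second is part of the Ornstein--Zernike theory of Ioffe \cite{Iof98}; see also \cite{IV08}.

\begin{thm}\label{known}
Let $0<\beta<\beta_c$, and let $\mathsf B=\sum_yG(y)^2$, which is finite.
\begin{enumerate}
\item There is a norm $\tau$ on $\R^2$, invariant under the symmetries of the lattice, such that $G(y)\le\mathsf Be^{-\tau(y)}$ for all $y\in\Z^2$, and $\log G(y)=-\tau(y)+o(\|y\|)$ as $y\to\infty$.
\item This norm is strictly convex: $\tau(u)+\tau(y-u)>\tau(y)$ whenever $u\notin[0,y]$.
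\end{enumerate}
\end{thm}

\begin{proof}[Proof of Lemma \ref{fresh}]
Let $G_V(u,u')$ be the sum of $\beta^{|\eta|}$ over all walks from $u$ to $u'$ in $V$. We start from the classical inequality
\begin{equation}\label{bubble}
G_V(u,u')\,G_V(u',u'')\le\mathsf B\,G_V(u,u'').
\end{equation}
To see it, follow the first walk until it meets the second one, at a point $y$, and continue along the second. The two discarded pieces join $y$ and $u'$, so their total weight is at most $G(y-u')^2$. We then sum over $y$.

By Theorem \ref{known}, we can choose an integer $r\ge20\tau(1,1)/\delta$ such that $G(y)\ge2\mathsf Be^{-\tau(y)-\delta r/20}$ for all $\|y\|\le2r$. We then choose $r'$ such that, for each of these $y$, the walks of length at most $r'$ carry at least half of $G(y)$. In what follows $O(1)$ is independent of $s$.

Move $u$ and $u'$ by $O(1)$ steps to vertices of $V$ farther than $r'+1$ from $\partial V$. Divide the segment between the new points into $j=\lceil4s/r\rceil$ equal parts, and round the division points to the lattice. The increments $y_1,\dots,y_j$ have norm at most $2r$, and $\sum\tau(y_i)\le\tau(u'-u)+j\tau(1,1)+O(1)$. Repeated use of \eqref{bubble} gives
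\[G_V(u,u')\ge\exp\Big(-\tau(u'-u)-\frac{j\delta r}{10}-O(1)\Big)\ge2e^{-\tau(u'-u)-\delta s}\]
for large $s$. Since $\beta<\beta_c$, we can fix $C_0$ such that $\sum_{n>C_0s}c_n\beta^n\le e^{-(4\tau(1,1)+1)s}$. Removing the walks longer than $C_0s$ then costs at most half of the last bound.
\end{proof}

\section{Two lemmas of plane geometry}\label{sB}

\subsection{Sweeping a disc}

\begin{proof}[Proof of Lemma \ref{sweep}]
We use induction on the number of cells of $B$. For one cell, one move suffices. Note that the statement is symmetric in $\eta$ and $\eta'$.

Suppose first that $B$ has a crosscut $e$ of length $1$. It divides $B$ into two smaller discs.
\begin{itemize}
\item If both ends of $e$ are on $\eta$, we sweep the portion of $\eta$ between them onto $e$. The total length stays at most $|\eta|+1$. The new walk is shorter than $\eta$, and we sweep it onto $\eta'$ across the other disc. The case of two ends on $\eta'$ is symmetric.
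\item Otherwise, the ends of $e$ cut $\eta$ and $\eta'$ into nonempty parts $\eta_1\eta_2$ and $\eta_1'\eta_2'$. We sweep $\eta_1$ onto $\eta_1'e$, and then $e\,\eta_2$ onto $\eta_2'$. The total length is at most $|\eta|+|\eta_1'|+1$ in the first stage and at most $|\eta'|+|\eta_2|+1$ in the second.
\end{itemize}
In each stage, the fixed part of the walk meets the disc being swept only at the ends of the moving part. So the walk remains self-avoiding.

Suppose now that there is no such crosscut. The disc has at least four convex corners, so one of them is not an end of $\eta$. Say that it lies on $\eta$, and consider the cell of $B$ at this corner. Its opposite vertex is not on $\partial B$. Otherwise the two edges of the cell at that vertex, not being crosscuts, would lie on $\partial B$, and $B$ would be a single cell. We can therefore flip the corner. This keeps the length and removes one cell from $B$.
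\end{proof}

\subsection{Existence of the staircase}

\begin{proof}[Proof of Lemma \ref{stair}]
The complement of $E$ is the union of the open squares of side $\rho+1$ that are concentric with the cells outside $A$. Since $\rho\notin\Z$, the left side of one of these squares is never aligned with the right side of another, and the same holds for tops and bottoms. Near a boundary point, $E$ is therefore a half-plane, a quadrant, or the complement of a quadrant. This proves the first assertion. The vertices of $\partial E$ are rational, so $\partial E$ and $\partial D$ cross transversally.

By (P2), the interior of $E$ contains a square of side $99m$. It thus contains a square $\Sigma$ of side $40m$ disjoint from $D$. Outside $D$, the set $\partial E$ splits into whole polygons and arcs with both ends on $\partial D$. Each piece, closed up along $\partial D$ in the second case, bounds a region whose interior avoids $D$. (A whole polygon cannot surround $D$, because it is interior to $A$ while $D$ meets $\partial A$.) These regions are nested or have disjoint interiors. What remains of the plane after removing them and $D$ is connected, unbounded and disjoint from $\partial E$, hence disjoint from $E$.

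It follows that $\Sigma$ lies in a maximal region. Let $J$ be the boundary of this region, oriented clockwise. Off $D$, the polygon $J$ follows $\partial E$ with $E$ on its right. The set $J\cap D$ is empty or is an arc of diameter at most $2m$. The width and the height of $J$ are at least $40m$.

Choose a highest, a rightmost, a lowest and a leftmost side of $J$. They come in this cyclic order. The arc $J\cap D$ cannot meet two opposite ones, so it misses two consecutive ones. If it does not lie in the gap from the first of these to the second, it misses this gap as well. If it does, it misses the other two extreme sides and the gap between them. After a rotation, we may thus assume that $D$ misses the closed arc of $J$ from the beginning of the highest side to the end of the rightmost side.

Label the successive sides of $J$ by integers, adding $1$ at each right turn and subtracting $1$ at each left turn. Start with $0$ on the side that precedes the highest one; this side goes up. The highest side has label $1$. The rightmost side has label $2$, as one sees by closing the arc between them outside the bounding box of $J$ and applying the theorem of turning tangents. The following side has label $3$.

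Take the first side with label $3$, and the last side with label $0$ before it. The sides between them have labels $1,2,\dots,1,2$, and they lie in the arc that misses $D$. They form the path $Z$.
\end{proof}

\end{document}
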